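\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,bm}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\hfb}{\widehat{\mathfrak{b}}}
\newcommand{\ga}{\alpha}
\newcommand{\gb}{\beta}
\newcommand{\gl}{\lambda}
\newcommand{\gL}{\Lambda}
\newcommand{\gD}{\Delta}
\newcommand{\vp}{\varpi}
\newcommand{\bpi}{\bm{\pi}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
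\newcommand{\cD}{\mathcal{D}}
\newcommand{\Uq}{U_q(\mathbf{L}\fg)}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Inv}{\operatorname{Inv}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\onto}{\twoheadrightarrow}

\begin{document}
\title{Graded limits of regular minimal affinizations in all types}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the graded limits of all minimal affinizations of type $F_4$ and of all regular minimal affinizations of types $E_6$, $E_7$, $E_8$, the types that had remained open. Each is a generalized Demazure module and has a short presentation. This proves Moura's conjecture in type $E$ and its corrected form in type $F_4$, gives a Demazure character formula, and proves the limit formula of Mukhin and Young in type $F_4$. We also show that regularity cannot be dropped. The main tool is an extension theorem for sections on generalized Schubert varieties.
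\end{abstract}

\maketitle

\section{Introduction}

Let $\fg$ be a complex simple Lie algebra and $\Uq$ its quantum loop algebra. The minimal affinizations of a simple $U_q(\fg)$-module $V_q(\gl)$, introduced by Chari \cite{Cha95}, are the smallest simple $\Uq$-modules $L_q(\bpi)$ of highest weight $\gl$. Chari and Pressley \cite{CP95,CP96a} classified the \emph{regular} ones. Regularity is automatic unless the Dynkin diagram has a trivalent node, and the support of $\gl$ avoids this node but meets all three legs.

Specializing $q$ to $1$ and translating the spectral parameter to $0$ turns $L_q(\bpi)$ into a module $L(\bpi)$ over $\fg[t]$ with the same character, its \emph{graded limit}. Extending work on Kirillov--Reshetikhin modules \cite{Cha01,CM06}, Moura \cite{Mou10} conjectured two descriptions of $L(\bpi)$: one by generators and relations, and one inside a tensor product. Naoi proved these in types $ABC$ \cite{Nao13}, with a correction in type $C$, and for regular minimal affinizations in type $D$ \cite{Nao14}. Li and Naoi treated type $G_2$ \cite{LN16}. In type $E_6$, Moura and Pereira \cite{MP11} settled certain weights that vanish at the trivalent node. To our knowledge, nothing beyond the Kirillov--Reshetikhin case was known about these graded limits in types $F_4$, $E_7$, $E_8$, apart from what follows by restriction to subdiagrams. By other methods, simply laced $q$-characters can be computed recursively \cite{Nak04}, and some minimal affinizations of type $F_4$ have recently been realized in critical $K$-theory \cite{Nao26}.

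This paper treats all the remaining types. Type $D$ is included because it requires no extra work. For extremal weights $\eta_k$ of integrable highest weight modules of the affine Lie algebra, let $D(\eta_1,\dots,\eta_p)$ be the module generated by $v_{\eta_1}\otimes\dots\otimes v_{\eta_p}$ under the affine Borel subalgebra. A regular minimal affinization comes with an orientation $\cQ$ of the Dynkin diagram. From $\cQ$ we define an explicit decomposition $\gl=y_1+\dots+y_s$ into \emph{rows}, each a fundamental weight or a sum of two (Subsection \ref{ss:main}). Our two main theorems are contained in Theorem \ref{thm:main}.

\begin{Thm}\label{thm:i1}
Let $\fg$ be of type $D$, $E$ or $F_4$, and let $L_q(\bpi)$ be a regular minimal affinization of $V_q(\gl)$. Then $L(\bpi)\cong D(w_\circ y_1+\gL_0,\dots,w_\circ y_s+\gL_0)$.
\end{Thm}

\begin{Thm}\label{thm:i2}
Under the same hypotheses, $L(\bpi)$ is the quotient of the local Weyl module of highest weight $\gl$ by the relations $(f_\ga\otimes t)v=0$, where $\ga$ runs over the sums of simple roots along directed paths of $\cQ$.
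\end{Thm}

Together with \cite{Nao13,Nao14,LN16}, these describe the graded limit of every regular minimal affinization of every simple Lie algebra. In type $E$ we also prove, for arbitrary $\gl$, the part of Moura's conjecture that concerns only $\fg[t]$ (Theorem \ref{thm:moura}).

Theorem \ref{thm:i1} gives a character formula in terms of Demazure operators (Corollary \ref{cor:char}). The two theorems also give a product formula for limits of normalized characters (Corollary \ref{cor:limit}). In type $F_4$ it reads as follows, where $m_i(\ga)$ is the coefficient of $\ga_i$ in $\ga$.

\begin{Cor}
Let $\fg$ be of type $F_4$, let $S$ be a nonempty set of nodes, and let $L_q(\bpi)$ be a minimal affinization of $V_q(\gl)$ with $\gl$ supported on $S$. As $\gl_i\to\infty$ for all $i\in S$,
\[ e^{-\gl}\ch L_q(\bpi)\longrightarrow\prod_{\ga\in\gD_+}(1-e^{-\ga})^{-\max_{i\in S}m_i(\ga)}. \]
\end{Cor}

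This is the formula of \cite[Conjecture 6.3]{MY14}, in the form proved for the other linear diagrams in \cite{Nao13,LN16}. For $|S|=1$ see \cite{Lee,Neg}.

One would like Theorem \ref{thm:i1} to hold for all minimal affinizations. It does not: in each type $D$ and $E$ there is an irregular minimal affinization whose graded limit is not of the form $D(\eta_1,\dots,\eta_p)$ (Proposition \ref{prop:irregular}). We do not determine the graded limits of irregular minimal affinizations in general.

As in \cite{Nao13}, the proof is a cycle of three surjections between the generalized Demazure module, the module defined by relations, and the graded limit. Our rule for forming rows extends the rules found in \cite{Nao13,Nao14} for types $C$ and $D$. The difference lies in the first surjection, which the earlier papers obtain by following annihilators along an explicit reduced word. We instead view the dual of the module defined by relations as a space of sections over an open orbit in a projective variety. This variety is normal by the theorem of Lakshmibai, Littelmann and Magyar \cite{LLM02}, so only its boundary divisors matter. We attach an affine root to each boundary divisor and show that this root cannot be decomposed in a certain way. The model is the fact that an inversion lying between two other inversions does not give a Bruhat cover; see \cite{Dye94}. In simply laced types this rules out all the relevant divisors. In type $F_4$ the remaining ones are handled by squaring the section.

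Sections 2 and 3 collect facts on Lie algebras and quantum loop algebras. Section 4 contains the main theorems, their corollaries and the irregular example. The main theorems are proved in Section 5.

\medskip
\noindent\textbf{Index of notation.}
2.1: $m_i(\ga)$, $\gD_+^1$, $M_R(\gl)$, $W(\gl)$, $\eta(x)$, $[\ga,j]$.
2.2: $D(\eta_1,\dots,\eta_p)$, $T(x)$, $Z$, $Z_k$, $\gamma_k$, $\sigma_\eta$.
2.3: $I_k$, $J_k$, $T_\bx(\bn)$.
3.2: $\cQ$, $A,B,C$.
3.3: $L(\bpi)$.
4.1: $R_\cQ$, $T_\cQ(\gl)$.
4.2: $N_A$, $\vp_{A,a}$.
5.1: $r_\bx$, $\nu_\bn$.

\section{Lie algebras}

\subsection{Notation and basics}

We use the standard notation $I$, $\ga_i$, $\vp_i$, $\gD_+$, $P^+$, $Q^+$, $w_\circ$, $\fg=\fn_-\oplus\fh\oplus\fn_+$, $e_\ga$, $f_\ga$, and write $\gl=\sum\gl_i\vp_i$ and $\ga=\sum m_i(\ga)\ga_i$. Long roots have square length $2$. In type $F_4$ the nodes are $1,2,3,4$ in order, with $\ga_1,\ga_2$ long. Let $\gD_+^1$ be the set of positive roots with all $m_i\le1$. These are the sums of simple roots over connected subdiagrams.

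For $R\subseteq\gD_+$ and $\gl\in P^+$, let $M_R(\gl)$ be the graded $\fg[t]$-module generated by $v$ subject to
\begin{gather*}
\fn_+[t]v=0,\qquad (h\otimes t^s)v=\delta_{s0}\gl(h)v\quad(h\in\fh),\qquad f_i^{\gl_i+1}v=0\quad(i\in I),\\
(f_\ga\otimes t)v=0\quad(\ga\in R).
\end{gather*}
It is a quotient of the local Weyl module $W(\gl)=M_\emptyset(\gl)$, so it is finite-dimensional \cite{CP01}.

Let $\widehat\fg$ be the untwisted affine Lie algebra, with Borel subalgebra $\hfb\supseteq\fn_+\oplus t\fg[t]$, null root $\delta$, basic weight $\gL_0$, Weyl group $\widehat W$ and dominant weights $\widehat P^+$. Fix a regular $\widehat\rho\in\widehat P^+$. For $u\in\widehat W$, let $\Inv(u)$ be the set of positive roots made negative by $u^{-1}$.

For $x\in P^+$ put $\eta(x)=w_\circ x+\gL_0$. A \emph{wall} is a positive real root of the form
\[ [\ga,j]=-w_\circ\ga+j\delta\qquad(\ga\in\gD_+,\ j\ge0). \]
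We regard the wall $\gamma=[\ga,j]$ as the affine function $\gamma(x)=(\ga,x)-j$. Then
\[ \langle\gamma^\vee,\eta(x)\rangle=-\tfrac{2}{(\ga,\ga)}\,\gamma(x). \]
A positive real root that is not a wall is strictly positive on every $\eta(x)$.

\subsection{Demazure modules and generalizations}

For $\eta\in\widehat W\gL$ with $\gL\in\widehat P^+$, let $v_\eta$ be an extremal vector of weight $\eta$ in the simple module $\widehat V(\gL)$. Set
\[ D(\eta_1,\dots,\eta_p)=U(\hfb)(v_{\eta_1}\otimes\dots\otimes v_{\eta_p}). \]
Up to isomorphism the order of the entries is irrelevant, and $n$ equal entries $\eta$ may be replaced by the single entry $n\eta$. We put $T(x)=D(\eta(x))$.

Suppose $\eta_k=w_\circ x_k+l_k\gL_0$ with $x_k\in P^+$. Then $D(\eta_1,\dots,\eta_p)$ is a $\fg[t]$-module generated by the \emph{top vector} $v=\bigotimes v_{x_k+l_k\gL_0}$. This vector is killed by $\fn_+[t]$ and $t\fh[t]$, and
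\begin{equation}\label{eq:nil}
(f_\ga\otimes t^j)^nv\ne0\iff n\le\tfrac{2}{(\ga,\ga)}\sum_k\max\{0,(\ga,x_k)-jl_k\}.
\end{equation}

Let $\cG\supseteq\mathcal P_i\supseteq\cB$ be the affine Kac--Moody group, its minimal parabolic subgroups and its Borel subgroup \cite{Kum02}. A reduced word $(i_1,\dots,i_\ell)$ for $w$ defines the Bott--Samelson variety
\[ Z=\mathcal P_{i_1}\times^\cB\dots\times^\cB\mathcal P_{i_\ell}/\cB . \]
It has partial product maps $\mathrm{pr}_k\colon Z\to\cG/\cB$ and divisors $Z_k=\{g_k\in\cB\}$. The complement of $\bigcup Z_k$ is a $\cB$-orbit, which $\mathrm{pr}_\ell$ identifies with $\cB w\cB/\cB$. The roots $\gamma_k=s_{i_1}\cdots s_{i_{k-1}}\ga_{i_k}$ enumerate $\Inv(w)$.

For $\gL\in\widehat P^+$ let $\cL(\gL)$ be the pull-back of $\mathcal O(1)$ under $\cG/\cB\to\mathbb P(\widehat V(\gL))$. If $\eta=s_{i_1}\cdots s_{i_n}\gL$, the coordinate along $v_\eta$ is a section $\sigma_\eta$ of $\mathrm{pr}_n^*\cL(\gL)$. Its divisor is (see \cite{Dem74})
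\begin{equation}\label{eq:div}
\operatorname{div}\sigma_\eta=-\sum_{k\le n}\langle\gamma_k^\vee,\eta\rangle Z_k=\sum_{k=1}^\ell\max\{0,-\langle\gamma_k^\vee,\eta\rangle\}Z_k .
\end{equation}

Let $\cD_w$ denote the Demazure operators.

\begin{Thm}[\cite{LLM02}]\label{thm:LLM}
Let $0\le\ell_1\le\dots\le\ell_p\le\ell$ and $\gL^1,\dots,\gL^p\in\widehat P^+$. Put $u_k=s_{i_1}\cdots s_{i_{\ell_k}}$, $u_0=1$, $w_k=u_{k-1}^{-1}u_k$ and $D=D(u_1\gL^1,\dots,u_p\gL^p)$.
\begin{enumerate}
\item[(i)] $\ch D=\cD_{w_1}\big(e^{\gL^1}\cD_{w_2}\big(e^{\gL^2}\cdots\cD_{w_p}(e^{\gL^p})\cdots\big)\big)$.
\item[(ii)] The natural map $D^*\to H^0\big(Z,\bigotimes_k\mathrm{pr}_{\ell_k}^*\cL(\gL^k)\big)$ is bijective.
\end{enumerate}
\end{Thm}

For affine algebras, (i) is stated in \cite[Theorem 2.2, Proposition 2.5]{Nao13}. Part (ii) follows from (i) by induction on $\ell$, as follows. The direct image of the line bundle on $\mathcal P_{i_1}/\cB=\mathbb P^1$ is, by induction, the homogeneous bundle with fibre $D'^*$, where $D'$ is the module attached to the shorter word. We may assume $\ell_1>0$. Then $D'$ is a submodule of the $\mathcal P_{i_1}$-module $D$, so this bundle is a quotient of a trivial bundle and has no $H^1$. Hence the dual of $H^0$ has character $\cD_{s_{i_1}}\ch D'=\ch D$. The map in (ii) is injective, so it is bijective.

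\subsection{Chains}

\begin{Def}
A sequence $\bx=(x_1,\dots,x_p)$ in $P^+$ is a \emph{chain} if there are no wall $\gamma$ and indices $k<l$ with $\gamma(x_k)>0>\gamma(x_l)$.
\end{Def}

For $\bn\in\Z_{\ge0}^p$ we write $T_\bx(\bn)=D(n_1\eta(x_1),\dots,n_p\eta(x_p))$. Define finite sets of walls by $I_0=\emptyset$ and
\[ I_k=\{\gamma\mid\gamma(x_i)>0\text{ for some }i\le k\},\qquad J_k=\{\gamma\mid\gamma(x_i)\ge0\text{ for all }i\ge k\}. \]
Both increase with $k$, and the chain condition gives $I_k\subseteq J_k$.

\begin{Lem}\label{lem:chain}
Each of $I_k$, $J_k$ equals $\Inv(u)$ for some $u\in\widehat W$, and for this $u$ the weight $u^{-1}\eta(x_k)$ is dominant.
\end{Lem}

\begin{proof}
For small $\epsilon>0$, the weights
\[ \sum_{i\le k}\epsilon^{k-i}\eta(x_i)+\epsilon^k\widehat\rho\qquad\text{and}\qquad\sum_{i\ge k}\epsilon^{i-k}\eta(x_i)-\epsilon^{p}\widehat\rho \]
are regular of positive level, so each lies in an open Weyl chamber. By the chain condition, the positive roots that are negative on them form $I_k$ and $J_k$ respectively. Both sets contain all walls with $\gamma(x_k)>0$ and no wall with $\gamma(x_k)<0$. This gives dominance.
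\end{proof}

Recall that $\Inv(u)\subseteq\Inv(u')$ if and only if a reduced word for $u$ extends to one for $u'$. Thus Theorem \ref{thm:LLM} applies to $T_\bx(\bn)$.

\section{Quantum loop algebras}

\subsection{Finite-dimensional modules}

Our conventions for $\Uq$, its generators $x^\pm_{i,r}$, $k_i$, $h_{i,m}$, $\phi^\pm_{i,r}$ and its coproduct are those of \cite[Section 3]{Nao13}. Here $q_i=q^{d_i}$, with $d=(2,2,1,1)$ in type $F_4$ and $d_i=1$ in simply laced types. We shall use the relations
\begin{equation}\label{eq:drinfeld}
[h_{i,m},x^-_{j,r}]=-\frac{[mc_{ij}]_{q_i}}{m}x^-_{j,r+m},\qquad
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\frac{\phi^+_{i,r+s}-\phi^-_{i,r+s}}{q_i-q_i^{-1}} .
\end{equation}
Let $L_q(\bpi)$ be the simple module with Drinfeld polynomials $\bpi=(\bpi_i(u))_{i\in I}$ and highest vector $v_{\bpi}$. On $v_{\bpi}$ the series $\phi_i^\pm(u)$ act by the two expansions of $q_i^{\deg\bpi_i}\bpi_i(q_i^{-1}u)/\bpi_i(q_iu)$. Let $\bm\vp_{i,z}$ have entry $1-zu$ at $i$ and $1$ elsewhere, and put
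\[ \bpi^{(i)}_{m,z}=\prod_{k=1}^m\bm\vp_{i,zq_i^{2k-m-1}} . \]

\begin{Thm}[{\cite{Cha02}; see \cite[Subsection 5.4]{Nao13}}]\label{thm:chari}
If $z_rq_{i_r}^{-1}\notin q^{\Z_{>0}}z_sq_{i_s}^{-1}$ for all $r<s$, then the tensor product of highest vectors generates a simple submodule of $L_q(\bm\vp_{i_1,z_1})\otimes\dots\otimes L_q(\bm\vp_{i_p,z_p})$.
\end{Thm}

\subsection{Minimal affinizations}\label{ss:minaff}

An affinization of $V_q(\gl)$ is a module $L_q(\bpi)$ with $\deg\bpi_i=\gl_i$ for all $i$. Two are equivalent if they are isomorphic over $U_q(\fg)$. One writes $V'\le V$ if for each $\mu$, either $[V':V_q(\mu)]\le[V:V_q(\mu)]$, or $[V':V_q(\mu')]<[V:V_q(\mu')]$ for some $\mu'>\mu$. This is a partial order on the finite set of equivalence classes, and its minimal elements are the minimal affinizations \cite{Cha95}.

From now on $\fg$ is of type $D$, $E$ or $F_4$, with an orientation $\cQ$ chosen as follows.
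\begin{itemize}
\item In type $F_4$, $\cQ$ is $1\to2\to3\to4$.
\item In types $D$ and $E$, let $i_0$ be the trivalent node, and name the three components of $I\setminus\{i_0\}$ (the \emph{legs}) $A,B,C$ in any way. The arrows point towards $i_0$ along $A$, and away from $i_0$ along $B$ and $C$.
\end{itemize}
Borrowing a term of Moura and Pereira \cite{MP18}, we call $\bpi=\prod_i\bpi^{(i)}_{\gl_i,z_i}$ \emph{coherent of weight $\gl$} if all $z_i\in\C^\times q^\Z$ and there is a sign $\varepsilon$ such that
\begin{equation}\label{eq:coherent}
z_j/z_i=q^{\varepsilon(d_i\gl_i+d_j\gl_j+\max\{d_i,d_j\})}\qquad\text{for every arrow }i\to j .
\end{equation}

\begin{Thm}[\cite{CP95,CP96a}]
In each of the following cases, the minimal affinizations of $V_q(\gl)$ are, up to a shift of the spectral parameter, the modules $L_q(\bpi)$ with $\bpi$ coherent of weight $\gl$.
\begin{enumerate}
\item[(i)] $\fg$ is of type $F_4$.
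\item[(ii)] The support of $\gl$ misses a leg, which is taken to be $C$.
\item[(iii)] The support of $\gl$ contains $i_0$ and meets every leg. Here all three choices of $A$ are allowed, and they give three equivalence classes.
\end{enumerate}
\end{Thm}

These are the \emph{regular} minimal affinizations.

\subsection{Classical limits}

Suppose $\bpi=\prod_i\bpi^{(i)}_{\gl_i,z_i}$ with all $z_i\in zq^\Z$ for one $z\in\C^\times$. The divided power form of $\Uq$ over $\C[q^{\pm1}]$, applied to $v_{\bpi}$, gives a lattice in $L_q(\bpi)$. Its fibre at $q=1$ is a module over the loop algebra. Letting $x\otimes t^r$ act on it as $x\otimes(t-z)^r$ defines the \emph{graded limit} $L(\bpi)$.

We use the following facts from \cite{CP01,Cha01,Mou10}; see also \cite[Subsections 3.4, 4.1, 5.4]{Nao13}. The module $L(\bpi)$ is a quotient of $W(\gl)$, generated by the image $\bar v$ of $v_{\bpi}$, and $\ch L(\bpi)=\ch L_q(\bpi)$. A homomorphism $L_q(\bpi)\to\bigotimes_kL_q(\bpi^k)$ that sends $v_{\bpi}$ to $\bigotimes v_{\bpi^k}$ induces a homomorphism $L(\bpi)\to\bigotimes_kL(\bpi^k)$ with the same property.

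\begin{Thm}[{\cite{FL07}, \cite[Theorems A and C]{Nao12}}]\label{thm:weyl}\
\begin{enumerate}
\item[(i)] $\dim W(\gl)=\prod_i\big(\dim L_q(\bm\vp_{i,z})\big)^{\gl_i}$.
\item[(ii)] In simply laced types, $W(\gl)\cong T(\gl)$.
\item[(iii)] In type $F_4$, consider the subalgebra $\mathfrak{sl}_3$ with simple roots $\ga_3,\ga_4$, and denote restriction to it by a bar. Suppose its level one Demazure module of highest weight $\bar\gl$ has a filtration by level two Demazure modules of highest weights $\bar\gl-\bar\gb_k$, where $\gb_k\in\Z\ga_3+\Z\ga_4$. Then $W(\gl)$ has a filtration by the modules $T(\gl-\gb_k)$.
\end{enumerate}
\end{Thm}

\section{Main theorems and corollaries}

\subsection{Main theorems}\label{ss:main}

Fix $\gl\in P^+$. A \emph{box} is a pair $(i,k)$ with $1\le k\le\gl_i$. Its \emph{height} is $k+\sum_{i'}\gl_{i'}$, the sum being over the nodes $i'\ne i$ from which $i$ can be reached in $\cQ$. We partition the boxes into \emph{rows}.
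\begin{itemize}
\item In types $D$ and $E$, a row consists of all boxes of a given height. So it is a single box, or one box from $B$ together with one from $C$.
\item In type $F_4$, each box at the nodes $1,2$ is a row. The boxes at the nodes $3,4$ are grouped in consecutive pairs, starting from the lowest, and the last may remain single.
\end{itemize}
The weight of a row is the sum of $\vp_i$ over its boxes $(i,k)$. If $y_1,\dots,y_s$ are the weights of the rows, put
\[ T_\cQ(\gl)=D(\eta(y_1),\dots,\eta(y_s)). \]
Let $R_\cQ$ be the set of sums of simple roots along directed paths of $\cQ$, including single nodes. In type $F_4$ we have $R_\cQ=\gD^1_+$.

\begin{Thm}\label{thm:main}
Let $\gl\in P^+$ be arbitrary and let $\bpi$ be coherent of weight $\gl$. Then
\[ T_\cQ(\gl)\cong M_{R_\cQ}(\gl)\cong L(\bpi) \]
as $\fg[t]$-modules. In particular, this holds for every regular minimal affinization.
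\end{Thm}

\begin{Thm}\label{thm:moura}
Let $\fg$ be of type $D$ or $E$, with $I=\{1,\dots,n\}$. For every $\gl\in P^+$,
\[ M_{\gD^1_+}(\gl)\cong D(\gl_1\eta(\vp_1),\dots,\gl_n\eta(\vp_n)). \]
\end{Thm}

\begin{Rem}
The factors $D(\gl_i\eta(\vp_i))$ are the graded limits of Kirillov--Reshetikhin modules. So the right-hand side is the module $T(\gl)$ of \cite{Mou10}, and Moura's module defined by relations lies between the two sides. If the support of $\gl$ misses $C$, the right-hand side is $T_\cQ(\gl)$. Hence the two theorems prove \cite[Conjecture 3.20]{Mou10} in type $E$. In type $F_4$ a row mixes two nodes when $\gl_3$ is odd and $\gl_4>0$. This is the analogue of the correction made in type $C$ in \cite{Nao13}.
\end{Rem}

\subsection{Corollaries}

In types $D$ and $E$, put $N_A=|A|+1$. Number the nodes of $A$ as $1,\dots,N_A-1$ starting from its free end, and give $i_0$ the number $N_A$. Let $\vp_{A,a}$ be the fundamental weight of node number $a$, with $\vp_{A,0}=0$. Do the same for $B$ and $C$. The \emph{slope} of $\vp_{A,a}+\vp_{B,b}+\vp_{C,c}$ is
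\[ a/N_A+b/N_B+c/N_C . \]
This mimics the degree of a line bundle on a weighted projective line \cite{GL87}.

Let $x_1,\dots,x_p$ be the distinct row weights and $n_1,\dots,n_p$ their multiplicities. In types $D$ and $E$ list them by weakly increasing slope. In type $F_4$ list them in the order
\begin{equation}\label{eq:F4order}
\vp_4,\quad\vp_1,\quad\vp_3,\quad2\vp_4,\quad\vp_2,\quad\vp_3+\vp_4,\quad2\vp_3 .
\end{equation}
We show in Subsection \ref{ss:TM} that $(x_1,\dots,x_p)$ is a chain. Define $u_k$ by $\Inv(u_k)=I_k$, and put $w_k=u_{k-1}^{-1}u_k$ and $\gL^k=n_ku_k^{-1}\eta(x_k)$. Theorems \ref{thm:LLM} and \ref{thm:main} give the following.

\begin{Cor}\label{cor:char}
For $\bpi$ coherent of weight $\gl$,
\[ \ch L_q(\bpi)=\cD_{w_1}\Big(e^{\gL^1}\cD_{w_2}\big(e^{\gL^2}\cdots\cD_{w_p}(e^{\gL^p})\cdots\big)\Big)\Big|_{e^{\gL_0}=e^\delta=1}. \]
If $e^\delta$ is not specialized, one obtains the graded character of $L(\bpi)$.
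\end{Cor}

For $S\subseteq I$ put $m_S(\ga)=\max_{i\in S}m_i(\ga)$, with $m_\emptyset=0$. Let $r_S=m_S$ in type $F_4$. In types $D$ and $E$ let
\[ r_S=\max\{m_{S\cap(A\cup\{i_0\})},\ m_{S\cap B}+m_{S\cap C}\}, \]
which equals $m_S$ if $S$ misses $C$.

\begin{Cor}\label{cor:limit}
Let $\bpi$ be coherent of weight $\gl$, where $\gl$ is supported on $S$. As $\gl_i\to\infty$ for all $i\in S$, we have the coefficientwise limit
\[ e^{-\gl}\ch L_q(\bpi)\longrightarrow\prod_{\ga\in\gD_+}(1-e^{-\ga})^{-r_S(\ga)} . \]
\end{Cor}

\begin{proof}
We adapt the argument of \cite{Nao13}. The function $r_S$ is monotone and subadditive. So $\fn_+[t]$, $\fh[t]$ and the $f_\ga\otimes t^j$ with $j\ge r_S(\ga)$ span a subalgebra $\fa$. Let $M=U(\fg[t])v$ be induced from the character $\gl$ of $\fa$. Then $e^{-\gl}\ch M$ is the stated product.

Every row weight $y$ satisfies $(\ga,y)\le r_S(\ga)$, so $M\onto T_\cQ(\gl)$ by \eqref{eq:nil}. Moreover $r_S\le1$ on $R_\cQ$, and $r_S(\ga_i)=0$ for $i\notin S$. By Theorem \ref{thm:main}, the kernel is therefore generated by the vectors $f_i^{\gl_i+1}v$ with $i\in S$. These are killed by $\fn_+[t]$ and $t\fh[t]$, because $(f_i\otimes t^j)v=0$ for $j\ge1$. Hence all weights of the kernel lie in $\bigcup_{i\in S}\big(\gl-(\gl_i+1)\ga_i-Q^+\big)$, and the claim follows.
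\end{proof}

\subsection{An irregular example}

\begin{Prop}\label{prop:irregular}
Let $\fg$ be of type $D$ or $E$, and call the neighbours of $i_0$ the nodes $1,2,3$. Let $\gl=3(\vp_1+\vp_2+\vp_3)$. Then $V_q(\gl)$ has a minimal affinization whose graded limit is not isomorphic, as a $\fg[t]$-module, to any $D(\eta_1,\dots,\eta_p)$.
\end{Prop}

\begin{proof}
Put $\theta_{ij}=\ga_i+\ga_{i_0}+\ga_j$. Consider $L_q(\bpi)$ with $\bpi=\prod_{i=1}^3\bpi^{(i)}_{3,z_i}$. We use the following result in type $A_3$, from \cite{CP96b}; it is also a special case of \cite{MP17}. The $U_q(\fg)$-components whose highest weights lie in $\gl+\Z\ga_i+\Z\ga_{i_0}+\Z\ga_j$ are the $V_q(\gl-k\theta_{ij})$ with $0\le k\le n_{ij}$, each occurring once. Here $n_{ij}=n$ if $z_i/z_j=q^{\pm(8-2n)}$ with $n\in\{0,1,2\}$, and $n_{ij}=3$ otherwise.

Let $V$ be the module with $(z_1,z_2,z_3)=(q^{-4},q^4,1)$. It has $(n_{12},n_{13},n_{23})=(0,2,2)$. Choose a minimal affinization $L_q(\bpi)\le V$. By the definition of the order, it contains no $V_q(\gl-\ga_i)$, so $\bpi$ has the above form. Its numbers $n_{ij}$ are at most those of $V$: otherwise the first excess component $V_q(\gl-k\theta_{ij})$ would violate the order. Thus $z_1/z_2=q^{\pm8}$, while $z_1/z_3$ and $z_3/z_2$ lie in $\{q^{\pm4},q^{\pm6},q^{\pm8}\}$. This forces $n_{13}=n_{23}=2$. After a shift we may assume $z_3=1$.

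By Proposition \ref{prop:path} below, $(f_\gb\otimes t)\bar v=0$ in $L(\bpi)$ when $\gb$ is one of $\ga_i$, $\ga_{i_0}$, $\ga_i+\ga_{i_0}$, $\theta_{12}$. (The parameter at $i_0$ may be chosen freely, since $\gl_{i_0}=0$.) So the submodule generated by $\bar v$ under the current algebra of $\{i,i_0,3\}$ is generated over $\mathfrak{sl}_4$ by the singular vectors $(f_{\theta_{i3}}\otimes t)^k\bar v$. Hence
\[ (f_{\theta_{i3}}\otimes t)^2\bar v\ne0\qquad(i=1,2). \]

Suppose $L(\bpi)\cong D(\eta_1,\dots,\eta_p)$. Since this module is $\fg$-stable, the $f_i$ kill its defining generator. So $\eta_k\equiv w_\circ x_k+l_k\gL_0$ modulo $\C\delta$, with $x_k\in P^+$ and $\sum x_k=\gl$. Write $x_k=a_k\vp_1+b_k\vp_2+c_k\vp_3$. By \eqref{eq:nil}, the relations for $\theta_{12}$ and $\ga_3$ give $a_k+b_k\le l_k$ and $c_k\le l_k$. Therefore
\[ \max\{0,a_k+c_k-l_k\}+\max\{0,b_k+c_k-l_k\}\le c_k . \]
Summing over $k$ and using \eqref{eq:nil} again gives $2+2\le3$, a contradiction.
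\end{proof}

\section{Proof of main theorems}

We construct surjections
\[ T_\cQ(\gl)\onto M_{R_\cQ}(\gl)\onto L(\bpi)\onto T_\cQ(\gl). \]
All three modules are finite-dimensional, so this proves Theorem \ref{thm:main}. Theorem \ref{thm:moura} is proved along with the first surjection.

\subsection{An extension theorem}

Let $\bx=(x_1,\dots,x_p)$ be a chain, and put $r_\bx(\ga)=\max_k\lceil(\ga,x_k)\rceil$. A wall $[\ga,j]$ is \emph{inner} if $1\le j<r_\bx(\ga)$. A wall $\gamma$ \emph{splits} if there are walls $\gamma'=[\ga',j']$ and $\gamma''=[\ga'',j'']$ with $\ga'\ne\ga''$ such that
\[ \gamma'+\gamma''\in\{\gamma,2\gamma\}\qquad\text{and}\qquad\gamma'(x_k)\gamma''(x_k)\ge0\quad\text{for all }k. \]
For $\bn\in\Z_{\ge0}^p$ and $\gamma=[\ga,j]$ put
\[ \nu_\bn(\gamma)=\tfrac{2}{(\ga,\ga)}\sum_kn_k\max\{0,\gamma(x_k)\}\in\Z_{\ge0}. \]
A vector $v$ in a finite-dimensional graded $\fg[t]$-module is \emph{adapted to $\bx$} if it is a homogeneous weight vector killed by $\fn_+[t]$, by $t\fh[t]$, and by all $f_\ga\otimes t^j$ with $j\ge r_\bx(\ga)$.

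\begin{Prop}\label{prop:extension}
Let $M=U(\fg[t])v$, where $v$ is adapted to $\bx$ and has weight $\gl=\sum n_kx_k$. Assume one of the following.
\begin{enumerate}
\item[(a)] Every inner wall splits.
\item[(b)] There is $\bn'$ with $\sum n'_kx_k=2\gl$ such that $U(\fg[t])(v\otimes v)$ is a quotient of $T_\bx(\bn')$, and every inner wall $\gamma$ either splits or satisfies $\nu_{\bn'}(\gamma)\le2\nu_\bn(\gamma)+1$.
\end{enumerate}
Then there is a surjection $T_\bx(\bn)\onto M$ sending the top vector to $v$.
\end{Prop}

\begin{proof}
Write $\eta_k=\eta(x_k)$, and let $\gL^k$ be the dominant weight in $\widehat W\eta_k$.

\emph{Step 1: a normal variety.} Let $\Inv(w)=J_p$, and let $\ell$ be the length of $w$. Put $o'=([v_{\eta_1}],\dots,[v_{\eta_p}])$. Let $X$ be the closure of the orbit
\[ O=\cB\cdot(o',w\cB)\subseteq\prod_k\mathbb P(\widehat V(\gL^k))\times\cG/\cB . \]
For each $1\le l\le p$, choose a reduced word for $w$ having prefixes with the inversion sets
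\[ I_1\subseteq\dots\subseteq I_{l-1}\subseteq J_l\subseteq\dots\subseteq J_p . \]
Call their lengths $\ell_1\le\dots\le\ell_p$, and let $Z^l$ be the Bott--Samelson variety of this word. By Lemma \ref{lem:chain}, the maps $\mathrm{pr}_{\ell_1},\dots,\mathrm{pr}_{\ell_p}$ and $\mathrm{pr}_\ell$ define a surjection $Z^l\to X$. It is an isomorphism over $O$, and it maps $\bigcup Z_k$ onto $X\setminus O$.

Let $\cL_\bn=\mathcal O(n_1,\dots,n_p)$ on $X$. The bundle $\mathcal A=\cL_{(1,\dots,1)}\otimes\cL(\widehat\rho)$ is very ample. Apply Theorem \ref{thm:LLM}(ii) to the weights $m\gL^1,\dots,m\gL^p,m\widehat\rho$. It shows that every section of $\mathcal A^m$ on $Z^l$ is a polynomial of degree $m$ in the projective coordinates of $X$. So the homogeneous coordinate ring of $X$ is $\bigoplus_mH^0(Z^l,\mathcal A^m)$, which is integrally closed. Hence $X$ is normal.

\emph{Step 2: the wall of a boundary divisor.} Let $E\subseteq X\setminus O$ be a prime divisor. By normality, $Z^l\to X$ is an isomorphism over the generic point of $E$. The strict transform of $E$ is then some $Z_k$. By \eqref{eq:div},
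\[ \ord_E\sigma_{w\gL}=-\langle\gamma_k^\vee,w\gL\rangle\qquad\text{for all }\gL\in\widehat P^+ . \]
The left-hand side does not involve $l$. So the wall $\gamma_E:=\gamma_k\in J_p$ is independent of $l$. Again by \eqref{eq:div}, the section $\sigma_\bn=\prod\sigma_{\eta_i}^{n_i}$ of $\cL_\bn$ has $\ord_E\sigma_\bn=\nu_\bn(\gamma_E)$.

\emph{Step 3: $\gamma_E$ does not split.} Suppose that $\gamma=\gamma_E$ splits by means of $\gamma',\gamma''$. Let $l$ be the least index with $\gamma(x_l)>0$, or $l=p$ if there is none. Then $\gamma(x_i)\le0$ for $i<l$ and $\gamma(x_i)\ge0$ for $i\ge l$. By the sign condition, the same inequalities hold for $\gamma'$ and $\gamma''$, and hence for every root in the cone they span. All these roots thus lie in $J_l\setminus I_{l-1}$. In the word defining $Z^l$, this set is an interval $\{\gamma_a,\dots,\gamma_b\}$, and $\gamma=\gamma_k$ with $a\le k\le b$.

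The roots in the plane spanned by $\gamma',\gamma''$ form a finite root system of rank two, since $\ga',\ga''$ are linearly independent. Let $\gamma_\pm$ be the two roots adjacent to $\gamma$ in the angular order. They lie in the cone, and $s_\gamma\gamma_\pm=-\gamma_\mp$. As $\gamma$ is a positive combination of them, it lies between them in the sequence $\gamma_a,\dots,\gamma_b$.

Deleting the $k$-th letter applies $s_\gamma$ to the later roots of the sequence. The new sequence therefore contains a root together with its negative. So the word $(i_a,\dots,\widehat{i_k},\dots,i_b)$ is not reduced, and the product of its parabolic subgroups has dimension at most $b-a-1$ in $\cG/\cB$. The map $Z^l\to X$ depends on $g_a,\dots,g_b$ only through their product. Hence the image of $Z_k$ has dimension at most $\ell-2$. This is a contradiction, since that image is $E$.

\emph{Step 4: sections from matrix coefficients.} Let $G$ be the simply connected group of $\fg$. Let $G_K=G(\C[t]/t^K)$, with $K$ so large that this group acts on $M$ and on all $T(x_k)$. The orbit $U=G_K\cdot o'$ contains $\cB\cdot o'$ as a dense subset, because the Borel subgroup of $G$ with nilradical $\fn_-$ fixes $o'$. So the preimage $X_U$ of $U$ in $X$ is open and contains $O$.

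Let $H$ be the stabilizer of $w_\circ o'$ in $G_K$. Its Lie algebra is graded and $\fh$-stable. By \eqref{eq:nil} it is spanned by $\fn_+[t]$, $\fh[t]$ and the $f_\ga\otimes t^j$ with $j\ge r_\bx(\ga)$. The image of $H$ in $G$ lies in the parabolic subgroup attached to $\sum x_k$, and $H$ contains its Levi subgroup. So $H$ is an extension of that Levi subgroup by a unipotent group, and is connected. Consequently $H$ acts by one and the same character on $v$ and on the top vector of $T_\bx(\bn)$.

Let $u\in M$ and $u_T\in T_\bx(\bn)$ be the $w_\circ$-translates of these two vectors. For $\varphi\in M^*$, the rule $gu_T\mapsto\langle\varphi,gu\rangle$ is now a well-defined section of $\mathcal O(n_1,\dots,n_p)$ on $U$. Let $s_\varphi$ be its pull-back to $X_U$.

\emph{Step 5: $s_\varphi$ has no poles.} Let $E$ be a boundary divisor, with $\gamma=\gamma_E=[\ga,j]$ and strict transform $Z_k$. Consider the point of $Z_k$ whose $k$-th coordinate is $1$ and whose other coordinates are the simple reflections of the word. Its image in $\prod\mathbb P(\widehat V(\gL^i))$ is obtained from $o'$ by applying $s_\gamma$ to the entries with $\ell_i\ge k$. These entries have $\gamma(x_i)\ge0$, and the others have $\gamma(x_i)\le0$.

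If $j=0$, then $\gamma(x_i)\ge0$ for all $i$. So $s_\gamma$ fixes the entries with $\ell_i<k$, and the image is $s_\gamma o'\in U$. If $j\ge r_\bx(\ga)$, then $\gamma(x_i)\le0$ for all $i$. So $s_\gamma$ fixes the entries with $\ell_i\ge k$, and the image is $o'$. In both cases $E$ meets $X_U$, and $s_\varphi$ has no pole along $E$.

There remains the case where $\gamma$ is inner. By Step 3 it does not split, so this case does not occur under (a). Assume (b). The function $F=s_\varphi/\sigma_\bn$ on $O$ is given by $g\mapsto\langle\varphi,gu\rangle$, for $g$ in the unipotent radical of $\cB$. Thus $F^2$ is a matrix coefficient of $u\otimes u$, and hence of the corresponding vector of $T_\bx(\bn')$. So $F^2\sigma_{\bn'}$ is a regular section of $\cL_{\bn'}$ on $X$. This gives
\[ 2\ord_EF\ge-\nu_{\bn'}(\gamma)\ge-2\nu_\bn(\gamma)-1 . \]
Since orders are integers, $\ord_Es_\varphi=\ord_EF+\nu_\bn(\gamma)\ge0$.

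\emph{Step 6: conclusion.} As $X$ is normal, $s_\varphi$ extends to $X$. By Theorem \ref{thm:LLM}(ii) there is $\psi\in T_\bx(\bn)^*$ with $\langle\varphi,gu\rangle=\langle\psi,gu_T\rangle$ for all $g\in G_K$. Since $\varphi$ is arbitrary, the annihilator of $u_T$ in $U(\fg[t])$ kills $u$. The proposition follows.
\end{proof}

\subsection{Proof of \texorpdfstring{$T_\cQ(\gl)\onto M_{R_\cQ}(\gl)$}{T onto M}}\label{ss:TM}

We choose chains containing the row weights and check the hypotheses of Proposition \ref{prop:extension}.

\begin{Lem}\label{lem:sum}\
\begin{enumerate}
\item[(i)] If $\ga\in\gD_+$ is a sum of $m$ elements of $R$, then $(f_\ga\otimes t^j)v=0$ in $M_R(\gl)$ for all $j\ge m$.
\item[(ii)] Suppose a wall $\gamma$ is a sum of $m\ge2$ walls whose values at each point of $\bx$ are either all $\ge0$ or all $\le0$. Then $\gamma$ splits.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $\ga=\gb_1+\dots+\gb_m$ with $m\ge2$ and $\gb_k\in\gD_+$. Then $(\ga,\gb_k)>0$ for some $k$, so $\ga-\gb_k\in\gD_+$. Part (i) follows by induction, the case $m=1$ by bracketing with $\fh[t]$. For (ii), take $\gamma'$ to be the $k$-th summand and $\gamma''$ the sum of the others.
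\end{proof}

\subsubsection*{Chains in types $D$ and $E$}
Let $\ga\in\gD_+$ and $m=m_{i_0}(\ga)$. For a leg $L\in\{A,B,C\}$ and $1\le a\le N_L$ put
\[ e_{L,a}=(\ga,\vp_{L,a}-\vp_{L,a-1}),\qquad\text{so that}\qquad\sum_ae_{L,a}=m . \]

\begin{Lem}\label{lem:slope}
If $m>0$, then $e_{L,a}\in\{\lfloor m/N_L\rfloor,\lceil m/N_L\rceil\}$. In particular, the coefficients of $\ga$ weakly increase towards $i_0$ along each leg. Any weights of the form $\vp_{A,a}+\vp_{B,b}+\vp_{C,c}$, listed by weakly increasing slope, form a chain.
\end{Lem}

\begin{proof}
Let $m>0$. For $a<a'$, the difference $e_{L,a}-e_{L,a'}$ is the inner product of $\ga$ with a root supported in $L$. That root is not $\pm\ga$, so the difference is $0$ or $\pm1$. This proves the first claim.

Let $\tau_L$ be the fractional part of $m/N_L$, and put $S_L=N_L\tau_L(1-\tau_L)$. Among the numbers $e_{L,a}-m/N_L$, exactly $N_L\tau_L$ equal $1-\tau_L$ and the rest equal $-\tau_L$. So any partial sum of them has absolute value at most $S_L$. Moreover
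\[ 2=(\ga,\ga)=\sum_{L,a}e_{L,a}^2-m^2=m^2\Big(\sum_L\frac1{N_L}-1\Big)+\sum_LS_L . \]
Since $\sum_L1/N_L>1$, we get $\sum_LS_L<2$. If $x$ precedes $x'$ in the list, then
\[ (\ga,x)-(\ga,x')\le m\big(\mathrm{slope}(x)-\mathrm{slope}(x')\big)+\sum_LS_L<2 . \]
Both inner products are integers, so no integer $j$ satisfies $(\ga,x)>j>(\ga,x')$. If $m=0$, then $\ga$ is supported in one leg, and both inner products are $0$ or $1$.
\end{proof}

\subsubsection*{Chains in type $F_4$}
Write a root as the string $m_1m_2m_3m_4$. The ten positive roots with $m_3\le1$ lie in $\gD_+^1$ and take values in $[0,1]$ on the weights \eqref{eq:F4order}. The values $(\ga,x)$ for the other fourteen are as follows, with short roots starred.
\[
\begin{array}{l|ccccccc}
\ga&\vp_4&\vp_1&\vp_3&2\vp_4&\vp_2&\vp_3+\vp_4&2\vp_3\\ \hline
0120&0&0&1&0&1&1&2\\
1120&0&1&1&0&1&1&2\\
1220&0&1&1&0&2&1&2\\
0121^*&1/2&0&1&1&1&3/2&2\\
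1121^*&1/2&1&1&1&1&3/2&2\\
1221^*&1/2&1&1&1&2&3/2&2\\
0122&1&0&1&2&1&2&2\\
1122&1&1&1&2&1&2&2\\
1222&1&1&1&2&2&2&2\\
1231^*&1/2&1&3/2&1&2&2&3\\
1232^*&1&1&3/2&2&2&5/2&3\\
1242&1&1&2&2&2&3&4\\
1342&1&1&2&2&3&3&4\\
2342&1&2&2&2&3&3&4
\end{array}
\]
In no line does an integer lie strictly between an entry and a later, smaller entry. So \eqref{eq:F4order} is a chain, and so is every subsequence. Note also that $m_1\le m_2\le m_3\ge m_4$ in every line.

\subsubsection*{The basic chain}
In all our types, put $\widetilde\vp_i=2\vp_i/(\ga_i,\ga_i)$, so that $(\ga,\widetilde\vp_i)=m_i(\ga)$. By the above, these weights can be ordered into a chain $\bx^1$. We have $r_{\bx^1}(\ga)=\max_im_i(\ga)$.

\begin{Lem}\label{lem:basic}
Every $\ga\in\gD_+$ is a sum of $r_{\bx^1}(\ga)$ elements of $\gD^1_+$, and every inner wall of $\bx^1$ splits.
\end{Lem}

\begin{proof}
For $1\le k\le r_{\bx^1}(\ga)$ let $\gb_k$ be the sum of the $\ga_i$ with $m_i(\ga)\ge k$. By the monotonicity of the coefficients, its support is connected. So $\gb_k\in\gD^1_+$, and $\ga=\sum\gb_k$. For an inner wall,
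\[ [\ga,j]=\sum_{k\le j}[\gb_k,1]+\sum_{k>j}[\gb_k,0]. \]
At $\widetilde\vp_i$ all summands are $\ge0$ if $m_i(\ga)\ge j$, and all are $\le0$ if $m_i(\ga)\le j$. Now apply Lemma \ref{lem:sum}(ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:moura}]
By Lemmas \ref{lem:sum}(i) and \ref{lem:basic}, the generator of $M_{\gD^1_+}(\gl)$ is adapted to $\bx^1$. Proposition \ref{prop:extension}(a) gives a surjection from the Demazure side. The inverse map exists by \eqref{eq:nil}.
\end{proof}

\subsubsection*{The surjection in types $D$ and $E$}
The rows at nodes of $B\cup C$ have weights $\vp_{B,b}+\vp_{C,c}$, where $b$ and $c$ both weakly decrease as the height increases. Choose a monotone lattice path $\Gamma$ from $(0,0)$ to $(N_B-1,N_C-1)$ through all these pairs. Let $\bx$ consist of the weights
\[ \vp_{A,a}\quad(1\le a\le N_A)\qquad\text{and}\qquad\vp_{B,b}+\vp_{C,c}\quad((b,c)\in\Gamma), \]
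ordered by slope. It is a chain containing all row weights. By Lemma \ref{lem:sum}(i) and Proposition \ref{prop:extension}(a), the next lemma gives the desired surjection.

\begin{Lem}
Every $\ga\in\gD_+$ is a sum of $r_\bx(\ga)$ elements of $R_\cQ$, and every inner wall of $\bx$ splits.
\end{Lem}

\begin{proof}
If $m=m_{i_0}(\ga)=0$, then $\ga\in R_\cQ$ and $r_\bx(\ga)=1$. Let $m>0$. Then $r_\bx(\ga)=\max\{m,m'\}$, where $m'=(\ga,\vp_{B,N_B-1}+\vp_{C,N_C-1})$.

Say that $\ga$ has $e_{L,a}$ \emph{jumps} at position $a$ of the leg $L$. There are $m$ jumps on each leg. To a triple of jumps at positions $a,b,c$ of $A,B,C$, attach the root $\gb(a,b,c)\in\gD^1_+$. Its support consists of $i_0$ and the nodes of $A,B,C$ with numbers $\ge a$, $\ge b$, $\ge c$ respectively. Any partition of the jumps into $m$ such triples writes $\ga$ as the sum of the attached roots.

The root $\gb(a,b,c)$ lies in $R_\cQ$ if $b=N_B$ or $c=N_C$. Otherwise it is a sum of two elements of $R_\cQ$. There are $m'$ jumps with $b<N_B$ or $c<N_C$, so we can arrange that exactly $\max\{0,m'-m\}$ triples are of the second kind. This proves the first claim.

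Let $\gamma=[\ga,j]$ be inner. Extend $\Gamma$ to $(N_B,N_C)$, and order the $2m$ jumps of $B$ and $C$ as the path passes them, breaking ties arbitrarily. Call the first $j$ of them \emph{early} and the rest \emph{late}. To a triple with root $\gb$ attach the wall $[\gb,j_\gb]$, where $j_\gb$ counts the early ones among its $B$- and $C$-jumps. For any partition into triples, these walls add up to $\gamma$.

At a weight $x$ coming from $\Gamma$, the number $(\ga,x)$ counts the jumps already passed. If $\gamma(x)\ge0$, all early jumps have been passed, so all summands are $\ge0$. If $\gamma(x)\le0$, no late jump has been passed, so all summands are $\le0$. It remains to choose the partition so that the signs also agree at the weights $\vp_{A,a}$.

If $j\le m$, choose it so that $j_\gb\le1$ for all triples, and give the $j$ triples with $j_\gb=1$ the first $j$ jumps of $A$. The same argument then applies at $\vp_{A,a}$. If $j>m$, choose it so that $j_\gb\ge1$ for all triples. Then every summand is $\le0$ at every $\vp_{A,a}$. So $\gamma$ splits by Lemma \ref{lem:sum}(ii), provided $m\ge2$.

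If $m=1$, then $j=1$ and $\ga=\gb(a,b,c)$ with $b<N_B$ and $c<N_C$. By symmetry, let the $C$-jump be the late one, and let $\gb'$ be the part of $\ga$ supported in $C$. Then $\gamma=[\ga-\gb',1]+[\gb',0]$. The second summand is nonzero only at weights where both jumps have been passed, and there the first summand vanishes. So $\gamma$ splits.
\end{proof}

\subsubsection*{The surjection in type $F_4$}
We take
\[ \bx=\begin{cases}(\vp_4,\vp_1,2\vp_4,\vp_2,\vp_3+\vp_4,2\vp_3)&\text{if }\gl_4>0,\\ (\vp_1,\vp_3,\vp_2,2\vp_3)&\text{if }\gl_4=0.\end{cases} \]
This chain contains all row weights. Let $\bn$ record their multiplicities. We have $r_\bx=r_{\bx^1}$, except that $r_\bx(\ga_4)=0$ in the second case, where $f_4v=0$. So the generator $v$ of $M_{R_\cQ}(\gl)$ is adapted to both $\bx$ and $\bx^1$.

We verify condition (b) of Proposition \ref{prop:extension}. Let $\bn'$ be given by
\[ 2\gl=2\gl_1\widetilde\vp_1+2\gl_2\widetilde\vp_2+\gl_3\widetilde\vp_3+\gl_4\widetilde\vp_4 . \]
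By Lemma \ref{lem:basic} and Proposition \ref{prop:extension}(a) for $\bx^1$, the vector $v\otimes v$ generates a quotient of $T_\bx(\bn')$.

Let $\gamma=[\ga,j]$ be inner, so that $\ga$ appears in the table. Only rows of weight $\vp_4$, $\vp_3+\vp_4$ or $\vp_3$ contribute to $\nu_{\bn'}(\gamma)-2\nu_\bn(\gamma)$, and each of these occurs at most once. They are the midpoints of the pairs
\[ (y',y'')=(0,2\vp_4),\qquad(2\vp_4,2\vp_3),\qquad(0,2\vp_3) \]
respectively. The contribution of such a row is $\frac{2}{(\ga,\ga)}\min\{-\gamma(y'),\gamma(y'')\}$ if $\gamma(y')<0<\gamma(y'')$, and is zero otherwise.

Let $\gl_4>0$. The row $\vp_4$ contributes only if $0<j<m_4$, and the row $\vp_3+\vp_4$ only if $m_4<j<m_3$. These cases exclude each other, and in both the minimum is $1$. So the difference can exceed $1$ only for short $\ga$, that is, for $[1232,1]$ and $[1231,2]$. By the table, these two walls split for the whole chain \eqref{eq:F4order}:
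\[ [1232,1]=[1222,1]+[0010,0],\qquad2[1231,2]=[1342,3]+[1120,1]. \]

Let $\gl_4=0$. The difference is at most $\frac{2}{(\ga,\ga)}\min\{j,m_3-j\}$. It can exceed $1$ only if $\ga$ is short, or if $m_3=4$ and $j=2$. Besides the two walls above, this leaves the following walls, which split for $\bx$:
\begin{align*}
2[0121,1]&=[0120,1]+[0122,1],&[1231,1]&=[1221,1]+[0010,0],\\
2[1121,1]&=[1120,1]+[1122,1],&[1242,2]&=[1120,1]+[0122,1],\\
2[1221,1]&=[1220,1]+[1222,1],&[1342,2]&=[1220,1]+[0122,1],\\
2[1232,2]&=[1342,3]+[1122,1],&[2342,2]&=[1220,1]+[1122,1].
\end{align*}
Thus (b) holds, and $T_\cQ(\gl)\onto M_{R_\cQ}(\gl)$ in type $F_4$ as well.

\subsection{Proof of \texorpdfstring{$M_{R_\cQ}(\gl)\onto L(\bpi)$}{M onto L}}\label{ss:ML}

Apply the next proposition to the directed paths of $\cQ$, read backwards if $\varepsilon=-1$. Statements of this kind appear in \cite{Mou10,MP11,Nao13}. We give a direct proof that works in all types.

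\begin{Prop}\label{prop:path}
Let $\bpi=\prod\bpi^{(i)}_{\gl_i,z_i}$ with all $z_i\in zq^\Z$. Consider a path in the Dynkin diagram, with nodes relabelled $1,\dots,k$, such that
\[ z_{j+1}/z_j=q^{d_j\gl_j+d_{j+1}\gl_{j+1}+\max\{d_j,d_{j+1}\}}\qquad(1\le j<k). \]
Then $(f_{\ga_1+\dots+\ga_k}\otimes t)\bar v=0$ in $L(\bpi)$.
\end{Prop}

\begin{proof}
Put $p_j=z_jq_j^{\gl_j}$ and $v_{i,j}=x^-_{j,0}x^-_{j-1,0}\cdots x^-_{i,0}v_{\bpi}$, with $v_{i,i-1}=v_{\bpi}$. We show by induction on $j-i$ that
\begin{equation}\label{eq:eigen}
(x^-_{j,r+1}-p_jx^-_{j,r})v_{i,j-1}=0\qquad(i\le j,\ r\in\Z).
\end{equation}
Call the left-hand side $y$. Since $L_q(\bpi)$ is simple, it suffices to show that every $x^+_{l,s}$ kills $y$. This is clear unless $i\le l\le j$.

By induction, $x^-_{l,r}v_{i,l-1}=p_l^rv_{i,l}$ for $i\le l<j$. By \eqref{eq:drinfeld}, the $h_{l',m}$ therefore act by scalars on each $v_{i,l}$ with $l<j$. If $i=j$, the series $\phi_j^\pm(u)$ act on $v_{i,j-1}$ by the expansions of
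\[ q_j^{\gl_j}\frac{1-z_jq_j^{-\gl_j}u}{1-p_ju}. \]
If $i<j$, this function is multiplied by
\[ q^b\frac{1-q^{-b}p_{j-1}u}{1-q^bp_{j-1}u},\qquad b=\max\{d_{j-1},d_j\}. \]
By hypothesis $q^bp_{j-1}=z_jq_j^{-\gl_j}$. So in both cases the only possible pole is a simple one at $u=p_j^{-1}$. Hence $\phi^+_{j,s}-\phi^-_{j,s}$ acts on $v_{i,j-1}$ by a constant times $p_j^s$, and $x^+_{j,s}y=0$.

Let $i\le l<j$. Generators at non-adjacent nodes commute, so $x^+_{l,s}y$ is a multiple of
\[ x^-_{l-1,0}\cdots x^-_{i,0}\,(x^-_{j,r+1}-p_jx^-_{j,r})v_{l+1,j-1}. \]
This vanishes by induction, which proves \eqref{eq:eigen}.

Each $p_j$ specializes to $z$. So \eqref{eq:eigen} gives $(f_k\otimes t)f_{k-1}\cdots f_i\bar v=0$ for all $i\le k$. Now $f_{\ga_1+\dots+\ga_k}\otimes t$ is a multiple of $[\cdots[f_k\otimes t,f_{k-1}],\dots,f_1]$. Each term of the expansion ends in $(f_k\otimes t)f_{l_1}\cdots f_{l_n}$ with $k>l_1>\dots>l_n$. The factors after the first gap in this sequence commute with the preceding ones and can be moved to the left. So each term kills $\bar v$.
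\end{proof}

\subsection{\texorpdfstring{$q$}{q}-characters}

Fix $z$, and write $Y_{i,k}=\bm\vp_{i,zq^k}$ and $V_{i,k}=L_q(Y_{i,k})$. Let $A_{i,k}$ be the usual simple $\ell$-root \cite{FR99}. It is $Y_{i,k-d_i}Y_{i,k+d_i}$ divided by a product of variables $Y_{j,k'}$ with $j$ adjacent to $i$ and $|k'-k|<d_i$.

The $q$-character is multiplicative, and each composition factor of a module contributes a dominant monomial to it. We use one further fact, from \cite{FM01}.
\begin{itemize}
\item[$(*)$] Each monomial of $V_{i,k}$ other than $Y_{i,k}$ has the form $\mathsf m\prod A^{-1}_{j,s+d_j}$ for some $j$. Here $\mathsf m$ is a monomial of $V_{i,k}$ with no negative powers of the $Y_{j,\bullet}$, and the nonempty product runs over some of the factors $Y_{j,s}$ of $\mathsf m$.
\end{itemize}

\begin{Lem}\label{lem:qchar}\
\begin{enumerate}
\item[(i)] In simply laced types, $V_{i,0}\otimes V_{j,k}$ is simple if $|k|\le\dist(i,j)$.
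\item[(ii)] In type $F_4$, let $i,j\in\{3,4\}$ and $k=2+|i-j|$. Put $\gb=\ga_i$ if $i=j$, and $\gb=\ga_3+\ga_4$ otherwise. Besides $L_q(Y_{i,0}Y_{j,k})$, the module $V_{i,0}\otimes V_{j,k}$ has at most one composition factor, and its highest weight is $\vp_i+\vp_j-\gb$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume $k\ge0$. Let $Y_{i,0}Y_{j,k}\prod A^{-1}_{l,s}$ be a dominant monomial of the tensor product, with nonempty product. By $(*)$ all indices $s$ are positive. Choose a factor $A^{-1}_{l,s}$ with $s+d_l$ maximal. Then $Y_{l,s+d_l}$ has negative exponent in the product, so dominance forces $(l,s+d_l)=(j,k)$.

By $(*)$, every monomial of $V_{j,k}$ other than $Y_{j,k}$ involves $A^{-1}_{j,k+d_j}$, which would contradict maximality. So the whole product comes from $V_{i,0}$. It contains $A^{-1}_{j,k-d_j}$, and all its factors have $s+d_l\le k$.

In case (i), induction using $(*)$ shows that each $A^{-1}_{l,s}$ occurring in $V_{i,0}$ has $s\ge\dist(i,l)+1$. Thus $k\ge\dist(i,j)+2$, contrary to the assumption.

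In case (ii), let $\{i,i'\}=\{3,4\}$. By $(*)$, the only monomials of $V_{i,0}$ whose factors all have $s+d_l\le3$ are
\[ Y_{i,0},\qquad Y_{i,0}A_{i,1}^{-1},\qquad Y_{i,0}A_{i,1}^{-1}A_{i',2}^{-1}. \]
Only the second is possible if $j=i$, and only the third if $j=i'$. Its weight $\vp_i-\gb$ is conjugate to $\vp_i$ under the Weyl group, so it has multiplicity one.
\end{proof}

\subsection{Proof of \texorpdfstring{$L(\bpi)\onto T_\cQ(\gl)$}{L onto T}}

Attach to the box $(i,k)$ the factor $\bm\vp_{i,z_iq_i^{\varepsilon(2k-\gl_i-1)}}$ of $\bpi$. Let $\bpi^1,\dots,\bpi^s$ be the products of these factors over the rows. We number the rows by increasing height if $\varepsilon=1$, and by decreasing height if $\varepsilon=-1$. By \eqref{eq:coherent}, each $\bpi^k$ is coherent of weight $y_k$, and $y_k$ has a single row.

\begin{Lem}\label{lem:embed}
There is an embedding $L_q(\bpi)\hookrightarrow L_q(\bpi^1)\otimes\dots\otimes L_q(\bpi^s)$ that preserves highest vectors.
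\end{Lem}

\begin{proof}
Arrange the fundamental modules of the boxes in order of increasing exponent of $q$. We check that Theorem \ref{thm:chari} applies and that the rows can be made consecutive.

In type $F_4$, the exponent is monotone in the height. Successive boxes at nodes $i,j$ have exponents differing by at least $d_i+d_j$. So Theorem \ref{thm:chari} applies, and the rows are already consecutive and in the required order.

In types $D$ and $E$, Theorem \ref{thm:chari} applies directly. Let $\mathsf h\colon I\to\Z$ increase by $1$ along each arrow. By \eqref{eq:coherent}, a box of height $\kappa$ at the node $i$ has exponent $\varepsilon(\mathsf h(i)+2\kappa)$, up to a common constant. Suppose two boxes at nodes $i,j$ must be interchanged to reach the order by rows. Then their exponents differ by at most $|\mathsf h(i)-\mathsf h(j)|\le\dist(i,j)$. By Lemma \ref{lem:qchar}(i) their tensor product is simple, so the two factors commute up to an isomorphism preserving highest vectors. We may therefore pass to the order by rows.

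In all types, the highest vector of the whole product now generates $L_q(\bpi)$. The highest vector of the factors in the $k$-th row generates $L_q(\bpi^k)$. The lemma follows.
\end{proof}

\begin{Lem}\label{lem:rows}
$L(\bpi^k)\cong T(y_k)$ for every $k$.
\end{Lem}

\begin{proof}
Put $y=y_k$. Subsections \ref{ss:TM} and \ref{ss:ML}, applied to the weight $y$, give $T(y)\onto L(\bpi^k)$. So it suffices to show that $\dim L_q(\bpi^k)\ge\dim T(y)$.

Let $V$ be the tensor product of the one or two fundamental modules of the row. By Theorem \ref{thm:weyl}(i), $\dim V=\dim W(y)\ge\dim T(y)$. We are done if $V$ is simple. This is the case for a single box, and in types $D$ and $E$ by Lemma \ref{lem:qchar}(i).

In type $F_4$ there remain $y=2\vp_3$, $2\vp_4$, $\vp_3+\vp_4$. With $\gb$ as in Lemma \ref{lem:qchar}(ii), the weight $y'=y-\gb$ is $\vp_2+\vp_4$, $\vp_3$, $\vp_2$ respectively. A simple module of highest weight $y'$ is a subquotient of a tensor product of fundamental modules, so it has dimension at most $\dim W(y')$. Hence
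\[ \dim L_q(\bpi^k)\ge\dim W(y)-\dim W(y'). \]

For $\mathfrak{sl}_3$, the level one Demazure module of highest weight $\bar y$ has dimension $9$. It has a filtration by the two simple modules of highest weights $\bar y$ and $\bar y'$, of dimensions $6+3$ or $8+1$. Both are level two Demazure modules. The weight $\bar y'$ is zero or fundamental, so its level one and level two Demazure modules coincide. Theorem \ref{thm:weyl}(iii) now gives
\[ \dim W(y)=\dim T(y)+\dim T(y'),\qquad W(y')\cong T(y'). \]
Therefore $\dim L_q(\bpi^k)\ge\dim T(y)$.
\end{proof}

Lemmas \ref{lem:embed} and \ref{lem:rows} give a homomorphism $L(\bpi)\to T(y_1)\otimes\dots\otimes T(y_s)$ that sends $\bar v$ to the top vector. Its image is $T_\cQ(\gl)$. This completes the proof of Theorem \ref{thm:main}.

\end{document}
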